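\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\OO}{\mathcal O_E}
\newcommand{\M}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\be}{\boldsymbol e}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}

\title{When do Kisin modules admit adapted bases?}
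\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11F80, 11F33}
\keywords{Kisin modules, crystalline representations}

\begin{document}

\begin{abstract}
Let $p>2$ and let $K/\Qp$ be tamely ramified of ramification index $e$. The main theorem of H.~Gao's \emph{Adapted bases of Kisin modules and Serre weights} asserts that the Kisin module of a crystalline lattice with small labeled Hodge--Tate weights has an adapted basis. We show that this is false as stated, by an explicit example of rank two. We determine exactly the weights for which it is true, and deduce it for those weights from a short proof of a corrected structure theorem, valid under the original hypotheses. We also show that the crystalline lifting theorem of that paper ($e=2$) fails in every dimension $d\ge 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and overview}

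\subsubsection{Weight part of Serre's conjectures}
Gee, Liu and Savitt \cite{GLS14,GLS15} proved the weight part of Serre's conjecture for $\GL(2)$ by means of a factorization of the Frobenius on certain Kisin modules. Gao \cite{Gao} states such a factorization in any dimension over a tamely ramified base, and deduces from it results on crystalline lifts and Serre weights.

Our aim was a simpler proof of Gao's theorem. \emph{We do not prove it at full strength, because it is false.} We prove it for all the weights for which it holds, and disprove it for all the others.

\subsubsection{Adapted bases of Kisin modules}
Let $p>2$. Fix a finite extension $K/\Qp$ with ramification index $e$, residue degree $f$ and uniformizer $\pi$. Fix a finite extension $E/\Qp$ containing all conjugates of $K$, with integers $\OO$, uniformizer $\omega_E$ and residue field $k_E$. The embeddings $K\to E$ are written $\kappa_{ij}$, with $i\in\mathbb Z/f$ and $0\le j<e$. Their restrictions $\kappa_i$ to the maximal unramified subfield depend only on $i$, and $\kappa_{i+1}^p\equiv\kappa_i \pmod p$. Put $\pi_{ij}=\kappa_{ij}(\pi)$ and $R=\OO\llb u\rrb$. A bar denotes reduction modulo $\omega_E$.

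The following are the hypotheses of \cite[Thm.~1.1.3]{Gao}, without the trivial case $d=1$.

\smallskip
\noindent(\textbf{CRYS}). We are given $d\ge2$ and integers $0=r_{i,j,1}<\dots<r_{i,j,d}=:h_{ij}$, and
\[
 p\nmid e,\qquad \sum_{j=0}^{e-1}h_{ij}\le p\quad\text{for all } i.
\]

A \emph{lattice of weight $r$} is a $G_K$-stable $\OO$-lattice in a crystalline $E$-representation with $\kappa_{ij}$-labeled Hodge--Tate weights $r_{i,j,1},\dots,r_{i,j,d}$. Its Kisin module $\M=\prod_i\M_i$ is described, in $R$-bases $\be_i$ of the $\M_i$, by matrices $A_i\in\Mat_d(R)$ with $\varphi(\be_{i-1})=\be_iA_i$. Let $\Lambda_{ij}$ be the diagonal matrix with entries $(u-\pi_{ij})^{r_{i,j,x}}$. The bases are \emph{adapted} if, for all $i$,
\begin{equation}\label{eq:adapted}
 A_i=X_i\,(\Lambda_{i,e-1}Z_{i,e-1})\cdots(\Lambda_{i,1}Z_{i,1})\,\Lambda_{i,0}\,Y_i
\end{equation}
with $X_i,Y_i,Z_{ij}\in\GL_d(R)$, $\overline Y_i=\Id$ and $\overline Z_{ij}\in\GL_d(k_E)$. Gao's theorem asserts that adapted bases always exist under (CRYS).

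\begin{thm}\label{thm:adapted}
Assume \textup{(CRYS)}. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Kisin module of every lattice of weight $r$ has adapted bases.
\item $h_{ij}=1$ for all $i$ and all $j\ge1$.
\end{enumerate}
If \textup{(b)} fails, then \textup{(a)} fails even when the conditions on $\overline Y_i$ and $\overline Z_{ij}$ are dropped.
\end{thm}

Condition (b) says that $e=1$, or that $d=2$ and the weights are pseudo-Barsotti--Tate. These are the cases of \cite[Thm.~4.22]{GLS14} and \cite[Thm.~2.4.1]{GLS15}. For the remaining weights, any one of the $\Lambda_{ij}$ can still be split off, although they cannot be split off in succession.

\begin{defn}
For a given $i$, a matrix $P\in\Mat_d(R)$ is \emph{of flag type} if $\det P\in R^\times\prod_j\det\Lambda_{ij}$, and if for each $j$ separately
\[
 P=X_j\Lambda_{ij}Z_j\quad\text{with } X_j\in\Mat_d(R),\ Z_j\in\GL_d(\OO).
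\]
\end{defn}

\begin{thm}\label{thm:structure}
Assume \textup{(CRYS)}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every lattice of weight $r$ and all bases $\be_i$, we have $A_i=P_iY_i$ with $P_i$ of flag type, $Y_i\in\GL_d(R)$ and $\overline Y_i=\Id$.
\item If $e\ge2$, every tuple $(P_i)_i$ of matrices of flag type arises in this way.
\end{enumerate}
\end{thm}

\subsubsection{Crystalline liftings}
A representation is \emph{upper triangular} if it is a successive extension of characters. The weights in the next theorem are exactly those allowed in \cite[Thm.~1.1.5]{Gao}, which asserts that an upper triangular lift always exists.

\begin{thm}\label{thm:lift}
Let $e=2$ and $d\ge3$. Suppose that, for all $i$ and $x$,
\[
 r_{i,1,x}=x-1,\quad r_{i,0,1}=0,\quad r_{i,0,x+1}-r_{i,0,x}\ge d,\quad r_{i,0,d}+d-1\le p-2.
\]
Then there is a lattice $\rho$ of weight $r$ such that $\overline\rho$ is upper triangular but has no upper triangular crystalline lift of weight $r$, even after enlarging $E$.
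\end{thm}

\subsubsection{Earlier work}
Theorem \ref{thm:structure}(1) is in substance due to Bartlett \cite{Bar21,Bar23}, building on \cite{GLS14,GLS15}. The idea of obtaining $Y_i$ by truncating a horizontal frame is also his. Pham and Yin \cite[Prop.~1.5, Prop.~1.6]{PY26} prove a mod $p$ local model theorem and the $G_K$-stability of lattices, for more general weights and groups. Their results are the closest to Theorem \ref{thm:structure}(2). Estimating the monodromy operator through its relation with Frobenius is a familiar technique; see \cite{LLHLM18,BL19}.

What we add to Theorem \ref{thm:structure} is a short proof. For $e\ge2$, part (1) uses only Kisin's theory. It needs no filtrations on Breuil modules and no powers of the monodromy operator, and the integrality theorems for that operator are replaced by the single inequality \eqref{eq:boot}. The same inequality makes a certain map a contraction, which leads to part (2). We know of no earlier record that the two theorems of \cite{Gao} fail.

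\subsection{Structure of the paper}
Section \ref{sec:kisin} states the results we quote, gives the explicit counterexample, and proves Theorem \ref{thm:structure}(1) and (b)$\Rightarrow$(a). Section \ref{sec:flags} proves Theorem \ref{thm:structure}(2) and (a)$\Rightarrow$(b). Section \ref{sec:lift} proves Theorem \ref{thm:lift}. No result of \cite{Gao} is used.

\subsection{Notations}

\subsubsection{Rings and modules}
We write $[a_1,\dots,a_d]$ for a diagonal matrix. On power series over $E$, a prime denotes $d/du$, and $\varphi$ is the $E$-linear substitution $u\mapsto u^p$. Put
\[
 t_{ij}=u-\pi_{ij},\qquad \cE_i=\prod_jt_{ij},\qquad Q_i=\prod_jt_{ij}^{h_{ij}},\qquad
 \lambda_i=p\prod_{n\ge0}\varphi^n\Bigl(\frac{\cE_{i-n}}{\cE_{i-n}(0)}\Bigr).
\]
We omit $i$ when it is fixed. \emph{Regular at $\pi_j$} means having entries in $E\llb t_j\rrb$. Since $R=\OO\llb t_j\rrb$ for each $j$, an element of $R[1/\cE]$ that is regular at every $\pi_j$ lies in $R$. We use this without comment.

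A \emph{Kisin module} is given by any matrices $A_i\in\Mat_d(R)$ such that $\det A_i$ divides a power of $\cE_i$. A change of bases replaces $A_i$ by $G_i^{-1}A_i\varphi(G_{i-1})$, with $G_i\in\GL_d(R)$. As usual $\fS=W(k)\llb u\rrb$, with $k$ the residue field of $K$, so that $\fS\otimes_{\Zp}\OO=\prod_iR$. The absolute Galois group $G_\infty$ of $K(\pi^{1/p^\infty})$ surjects onto the tame quotient of $G_K$.

\subsubsection{Valuations}
Normalize the valuation $v$ on $E$ by $v(p)=e$. If $p\nmid e$ then $v(\cE'(\pi_j))=e-1$, and therefore
\begin{equation}\label{eq:tame}
 v(\pi_j-\pi_q)=1\qquad(q\ne j).
\end{equation}
For $g=\sum a_nu^n$ we use the Gauss valuations of the discs $v(u)\ge1$ and $v(u)\ge1/p$, the second one multiplied by $p$:
\[
 v_1(g)=\min_n\,(v(a_n)+n),\qquad w(g)=\min_n\,(p\,v(a_n)+n).
\]
They extend multiplicatively to fractions. For a matrix or a tuple of matrices we take the minimum over all entries. Let $\cT$ be the ring of series converging on $v(u)\ge1/p$; it is complete for $w$. We have $w\ge0$ on $R$, $w(t_{ij})=1$ and $w(\lambda_i)=e$. So (CRYS) gives
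\begin{equation}\label{eq:lambda}
 w(\lambda_i/Q_i)\ge e-p.
\end{equation}

\section{Kisin modules associated to crystalline representations}\label{sec:kisin}

In this section we recall Kisin's theory, give a lattice without adapted bases, and prove the positive results.

\subsection{Kisin's theory in matrices}
We quote three facts from \cite{Kis06}; see \cite[\S3]{GLS14} for coefficients.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item There is a fully faithful contravariant functor $T_\fS$ from Kisin modules to finite free $\OO$-representations of $G_\infty$. Its image contains all $G_\infty$-stable lattices in crystalline representations with nonnegative weights \cite[2.1.5, 2.1.12, 2.1.15]{Kis06}. The reduction of $T_\fS(\M)$ corresponds to $\overline\M[1/u]$ under Fontaine's anti-equivalence with \'etale $\varphi$-modules.

\item If $T_\fS(\M)[1/p]$ extends to a crystalline representation $V$, the elementary divisors of $A_i$ over $E\llb t_{ij}\rrb$ are the $t_{ij}^n$, where $n$ runs over the $\kappa_{ij}$-labeled weights of $V$ \cite[\S1.2]{Kis06}. In particular $Q_iA_i^{-1}\in\Mat_d(R)$ if $V$ has weight $r$.

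\item $T_\fS(\M)[1/p]$ extends to a crystalline $E$-representation of $G_K$ if and only if there are matrices $B_i$, holomorphic on the open unit disc, with
\begin{equation}\label{eq:mono}
 B_i=\lambda_i\,(A_i\Gamma_i-A_i')\,A_i^{-1},\qquad\text{where}\quad
 \Gamma_i:=pu^{p-1}\varphi(B_{i-1}/\lambda_{i-1}).
\end{equation}
This is \cite[1.2.15, 1.3.8, 1.3.15, 2.1.5]{Kis06}. Indeed, Kisin's operator $N_\nabla$ lies over $-p^{-1}u\lambda_i\,d/du$, and the crystalline case is the one where it vanishes modulo $u$. If we write $N_\nabla(\be_i)=-p^{-1}u\,\be_iB_i$, then \eqref{eq:mono} is his relation $N_\nabla\varphi=p\,(\cE_i/\cE_i(0))\,\varphi N_\nabla$.
\end{enumerate}

The formula for $\Gamma_i$ makes sense for any $B_{i-1}\in\Mat_d(\cT)$, and is linear in $B_{i-1}$. We have
\begin{equation}\label{eq:hol}
 \lambda_i\Gamma_i=p\,(\cE_i/\cE_i(0))\,u^{p-1}\varphi(B_{i-1})\in\Mat_d(\cT).
\end{equation}
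The series $\varphi(\lambda_{i-1})/p$ has $w=v_1=0$ and has no zero on $v(u)\ge1$. Hence $\Gamma_i$ converges on that disc, and
\begin{equation}\label{eq:gamma}
 w(B_{i-1})\ge b\quad\Longrightarrow\quad
 w(\Gamma_i)\ge p-1+b\ \text{ and }\ v_1(\Gamma_i)\ge p-1+b/p.
\end{equation}

\subsection{A lattice without adapted bases}

\begin{prop}\label{prop:example}
Let $p\ge5$ and $K=E=\Qp(\pi)$ with $\pi^2=p$. There is a crystalline lattice with weights $\{0,2\}$ at both embeddings whose Kisin module has no adapted basis. These weights satisfy \textup{(CRYS)}, so \cite[Thm.~1.1.3]{Gao} is false.
\end{prop}

\begin{proof}
Here $f=1$, $t_0=u-\pi$ and $t_1=u+\pi$. For $j=0,1$, Lubin--Tate theory gives a crystalline character $\psi_j$ of weight $2$ at the $j$-th embedding and $0$ at the other. By (K2), its Kisin module is given by $\varphi(m_j)=a_jt_j^2m_j$ with $a_j\in R^\times$. Multiplying $m_j$ by $\prod_{n\ge0}\varphi^n(a_j/a_j(0))$ makes $a_j$ constant, and an unramified twist makes $a_j=1$. The two Kisin modules then have the same reduction. So the tame characters $\overline\psi_0$ and $\overline\psi_1$ agree on $G_\infty$, and hence on $G_K$.

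Let $T^0=\psi_0\oplus\psi_1$, with Kisin module $\M^0=Rm_0\oplus Rm_1$. The submodule $\M$ with basis $(m_0+m_1,\ \pi m_1)$ is a Kisin module, with matrix
\[
 A=\begin{pmatrix}(u-\pi)^2&0\\ 4u&(u+\pi)^2\end{pmatrix}.
\]
From $\pi\M^0\subset\M\subset\M^0$ we get $T^0\subset T_\fS(\M)\subset\pi^{-1}T^0$. Since $G_K$ acts on $\pi^{-1}T^0/T^0$ by scalars, the lattice $T_\fS(\M)$ is $G_K$-stable.

The ideal of $k_E\llb u\rrb$ generated by the entries of $\overline A$ is independent of the basis, and it equals $(u)$. In an adapted basis it would be generated by the entries of $[1,u^2]\,\overline Z\,[1,u^2]$ with $\overline Z$ constant. Such an ideal is either $(1)$ or contained in $(u^2)$.
\end{proof}

\begin{rem}
The gap in \cite{Gao} is the estimate (Coe-1), in Step 2 of the proof of Proposition 2.1.8 there. It makes $N(\beta)$ divisible by $u^p$ for every $\beta\in\varphi^*\M$, where $N$ is Breuil's monodromy operator. This holds for $\beta\in1\otimes\M$. It cannot hold on all of $\varphi^*\M$, because $N(u\beta)=uN(\beta)-u\beta$.
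\end{rem}

\subsection{The structure theorem and adapted bases}
From now on we assume (CRYS).

\begin{lemma}\label{lem:bound}
For the Kisin module of a lattice of weight $r$, we have $v_1(\Gamma_i)>p-2$ for all $i$.
\end{lemma}

\begin{proof}
Let $b=\min_iw(B_i)$. The matrices $A_i$, $A_i'$ and $Q_iA_i^{-1}$ have entries in $R$. So \eqref{eq:mono}, \eqref{eq:lambda} and \eqref{eq:gamma} give
\begin{equation}\label{eq:boot}
 b\ \ge\ (e-p)+\min(p-1+b,\,0)\ =\ \min(b+e-1,\ e-p).
\end{equation}
If $e\ge2$ this forces $b\ge e-p>-p$, and \eqref{eq:gamma} concludes.

If $e=1$ we quote the estimate $N(1\otimes\M)\subset u^pS\otimes_{\varphi,\fS}\M$ of \cite[Cor.~4.11]{GLS14}, where $S$ is Breuil's divided power ring. The matrix of $N$ in the basis $1\otimes\be_{i-1}$ is $-u\Gamma_i$, and $v_1\ge0$ on $S$. Thus $v_1(\Gamma_i)\ge p-1$.
\end{proof}

In the next two lemmas $i$ is fixed.

\begin{lemma}\label{lem:frame}
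Let $\Gamma$ be a $d\times d$ matrix converging on $v(u)\ge1$, with $v_1(\Gamma)>p-2$. There is a unique $Y=Y(\Gamma)\in\Mat_d(E[u])$ of degree $<\deg Q$ such that
\[
 Y(\pi_j)=\Id,\qquad Y'\equiv Y\Gamma\pmod{t_j^{h_j-1}}\qquad\text{for all }j.
\]
For two such matrices $\Gamma,\widetilde\Gamma$, each coefficient of $Y(\Gamma)-Y(\widetilde\Gamma)$ has valuation at least $v_1(\Gamma-\widetilde\Gamma)-(p-2)$. In particular $Y\in\GL_d(R)$ and $\overline Y=\Id$.
\end{lemma}

\begin{proof}
Put $u=\pi_0z$ and $z_j=\pi_j/\pi_0$, so that $v_1$ is the standard Gauss valuation in $z$. Expand $\pi_0\Gamma=\sum g_n(z-z_j)^n$ and $Y=\sum y_n(z-z_j)^n$. The $g_n$ are integral, and the conditions at $\pi_j$ read
\[
 y_0=\Id,\qquad ny_n=\sum_{m<n}y_mg_{n-1-m}\quad(1\le n<h_j).
\]
As $h_j\le p$, they have a unique solution, and it is integral. By \eqref{eq:tame} the $z_j$ are distinct modulo $\omega_E$. The Chinese remainder theorem therefore gives a unique $Y$ of degree $<\deg Q$, and it has entries in $\OO[z]$.

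Both steps respect congruences modulo ideals of $\OO$, so $v_1(Y(\Gamma)-Y(\widetilde\Gamma))\ge1+v_1(\Gamma-\widetilde\Gamma)$. The degree is at most $p-1$, which gives the bound on the coefficients in $u$. For the last assertion take $\widetilde\Gamma=0$, for which $Y(\widetilde\Gamma)=\Id$.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $P\in\Mat_d(R)$ have $\det P\in R^\times\prod_j\det\Lambda_j$, and suppose that for each $j$ it has the same elementary divisors over $E\llb t_j\rrb$ as $\Lambda_j$. Let $\Gamma$ be as in Lemma \ref{lem:frame}, and put $A=P\,Y(\Gamma)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is of flag type.
\item $P\in\GL_d(E\llb t_j\rrb)\,\Lambda_j\,\GL_d(E)$ for each $j$.
\item $t_jP'P^{-1}$ is regular at $\pi_j$ for each $j$.
\item $\lambda(A\Gamma-A')A^{-1}$ is regular at $\pi_j$ for each $j$.
\end{enumerate}
\end{lemma}

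\begin{proof}
With $Y=Y(\Gamma)$ we have
\[
 \lambda(A\Gamma-A')A^{-1}=\lambda P\,(Y\Gamma-Y')\,A^{-1}-\lambda P'P^{-1}.
\]
At $\pi_j$ the function $\lambda$ has a simple zero, so the first term on the right has order at least $1+(h_j-1)-h_j=0$. Thus (iii)$\Leftrightarrow$(iv).

Put $t=t_j$. Condition (iii) says that the module of row vectors $L=E\llb t\rrb^dP$ is stable under $t\,d/dt$. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are now clear. Assume (iii). The module $L$ contains $t^{h_j}E\llb t\rrb^d$, and $t\,d/dt$ acts on the spaces $t^nE^d$ by distinct scalars. Hence $L=\prod_{n\ge0}t^nF_n$ for subspaces $F_0\subset F_1\subset\dots\subset E^d$. The elementary divisors give $\dim F_n=\#\{x:r_{j,x}\le n\}$. Choose $Z_j\in\GL_d(\OO)$ whose first $\dim F_n$ rows span $F_n$, for every $n$. Then $L=E\llb t\rrb^d\Lambda_jZ_j$. So $PZ_j^{-1}\Lambda_j^{-1}$ is regular at $\pi_j$, and therefore lies in $\Mat_d(R)$.
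\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(1)]
By Lemma \ref{lem:bound} we can put $Y_i=Y(\Gamma_i)$ and $P_i=A_iY_i^{-1}$. By (K2), Lemma \ref{lem:flag} applies to $P_i$. Its condition (iv) holds because $B_i$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapted}, \textup{(b)}$\Rightarrow$\textup{(a)}]
By Theorem \ref{thm:structure}(1) we have $A=X\Lambda_0Z_0Y$, with $Z_0\in\GL_d(\OO)$, $\overline Y=\Id$ and $\det X\in R^\times t_1\cdots t_{e-1}$. If $e=1$ then $X$ is invertible. Otherwise $d=2$, and $\Lambda_j=[1,t_j]$ for $j\ge1$. Choose $Z_1\in\GL_2(\OO)$ such that the singular matrix $X(\pi_1)$ kills the second column of $Z_1^{-1}$. Then $X=X^{(1)}\Lambda_1Z_1$ with $X^{(1)}\in\Mat_2(R)$. Repeat this at $\pi_2,\dots,\pi_{e-1}$; the factor that remains has unit determinant.

Finally, replace each $\be_{i-1}$ by $\be_{i-1}Z_{i,0}^{-1}$. This gives \eqref{eq:adapted}, with last factor $Z_{i,0}Y_iZ_{i,0}^{-1}$.
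\end{proof}

\section{Kisin modules with prescribed flags}\label{sec:flags}

In this section $e\ge2$. We first realize all matrices of flag type by crystalline lattices. We then choose flags that rule out \eqref{eq:adapted}.

\subsection{Existence of lattices}
To pass from $G_\infty$ to $G_K$ we quote one more result. Let $\Ainf=W(\mathcal O_C^\flat)$ be Fontaine's ring, with its usual elements $u$ and $\mu=[\epsilon]-1$. If $\nu$ is the valuation on $\mathcal O_C^\flat$ with $\nu(u)=1$, the reduction of $\mu$ has valuation $ep/(p-1)$. Fix $\tau\in G_{K(\mu_{p^\infty})}$ with $\tau(u)=[\epsilon]u$. Since $p>2$, such a $\tau$ exists, and together with $G_\infty$ it topologically generates $G_K$.

\begin{enumerate}[label=(L),leftmargin=*]
\item Put $\widehat\M=\Ainf\otimes_{\varphi,\fS}\M$. Then $T_\fS(\M)=\Hom_{\Ainf,\varphi}(\widehat\M,\Ainf)$. If this is a $G_K$-stable lattice in a crystalline representation, its $G_K$-action comes from a semilinear action on $\widehat\M$ that commutes with $\varphi$ and $\OO$ \cite{Liu10}. Moreover $(\tau-1)(1\otimes\M)\subset u^p\mu\widehat\M$ \cite[Prop.~5.9]{GLS14}. (The element $\varphi(\mathfrak t)$ used there is a unit multiple of $\mu$.)
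\end{enumerate}

A more general form of the next lemma is \cite[Prop.~1.6]{PY26}. We prove it by the standard comparison of valuations.

\begin{lemma}\label{lem:stable}
Every $G_\infty$-stable $\OO$-lattice $T$ in a crystalline representation of weight $r$ is $G_K$-stable.
\end{lemma}

\begin{proof}
Let $\M$ be the Kisin module of $T$, with basis $\be$ and matrix $A=(A_i)_i$ over $\fS\otimes_{\Zp}\OO$. After inverting $p$, it agrees with the Kisin module of a $G_K$-stable lattice. So by (L), $\tau$ acts on $\widehat\M[1/p]$, and its matrix $U$ in the basis $1\otimes\be$ satisfies
\[
 U\,\tau(\varphi(A))=\varphi(A)\,\varphi(U),\qquad \omega_E^n(U-\Id)=u^p\mu\,U_1
\]
for some $n\ge0$ and $U_1\in\Mat_d(\Ainf\otimes_{\Zp}\OO)$. Take $n$ minimal, and suppose $n>0$.

Then the reduction $H$ of $\omega_E^nU$ equals $u^p\overline\mu\,\overline U_1\ne0$, and $H\tau(\varphi(\overline A))=\varphi(\overline A)\varphi(H)$. Extend $\nu$ to $\mathcal O_C^\flat\otimes_{\mathbb F_p}k_E$ as the minimum over the coordinates in an $\mathbb F_p$-basis of $k_E$. Since $u^p\overline A^{-1}$ is integral, we get $\nu(H)\ge p\,\nu(H)-p^2$. Therefore
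\[
 p^2\ge(p-1)\,\nu(H)\ge(p-1)p+ep,
\]
which contradicts $e\ge2$. So $U$ is integral, and $\tau^{-1}T\subset T$. Equality holds because the determinant of $\tau$ on $T[1/p]$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(2)]
Let $\mathcal B$ be the complete metric space of tuples $B=(B_i)_i$ in $\Mat_d(\cT)$ with $w(B)\ge e-p$. For $B\in\mathcal B$ define $\Gamma_i$ as in \eqref{eq:mono}. By \eqref{eq:gamma} we have $w(\Gamma_i)\ge0$ and $v_1(\Gamma_i)>p-2$. Put
\[
 A_i=P_i\,Y(\Gamma_i),\qquad
 \Phi(B)_i=\frac{\lambda_i}{Q_i}\,(A_i\Gamma_i-A_i')\,(Q_iA_i^{-1}).
\]
The matrices $A_i$, $A_i'$ and $Q_iA_i^{-1}$ have entries in $R$. By \eqref{eq:hol}, $Q_i\Phi(B)_i$ has entries in $\cT$. By Lemma \ref{lem:flag}, $\Phi(B)_i$ is regular at the zeros of $Q_i$, so it has entries in $\cT$ too. Now \eqref{eq:lambda} shows that $\Phi(B)\in\mathcal B$.

Replace $B$ by $\widetilde B\in\mathcal B$, and let $b=w(B-\widetilde B)$. By \eqref{eq:gamma}, $\Gamma_i$ changes by a matrix with $w\ge p-1+b$. By \eqref{eq:gamma} and Lemma \ref{lem:frame}, $Y(\Gamma_i)$ is unchanged modulo $cR$, for some $c\in\OO$ with $v(c)\ge1+b/p$, that is, $w(c)\ge p+b$. The same then holds for $A_i$, $A_i'$ and $Q_iA_i^{-1}$. Hence
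\[
 w\bigl(\Phi(B)-\Phi(\widetilde B)\bigr)\ge(e-p)+(p-1+b)\ge b+1 .
\]
So $\Phi$ is a contraction, and its fixed point $B$ satisfies \eqref{eq:mono}.

Suppose that all the $B_i$ converge on $v(u)\ge s$, where $0<s\le1/p$. By \eqref{eq:mono} and \eqref{eq:hol}, the $Q_iB_i$ converge on $v(u)\ge s/p$. So do the $B_i$, since they are regular at the zeros of $Q_i$. Thus the $B_i$ are holomorphic on the open unit disc. By (K3) and (K2), the $A_i$ define the Kisin module of a $G_\infty$-stable lattice in a crystalline representation of weight $r$. Lemma \ref{lem:stable} completes the proof.
\end{proof}

\subsection{The obstruction to adapted bases}
The chain of modules $L_n$ used below is a version of the convolution structure of \cite{BLL26}.

\begin{proof}[Proof of Theorem \ref{thm:adapted}, \textup{(a)}$\Rightarrow$\textup{(b)}]
Suppose that $h_{ij}\ge2$ for some $i$ and some $j\ge1$. Fix these indices, and omit $i$.

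\textbf{Step 1: an invariant.} For $P\in\Mat_d(R)$ with $\det P\ne0$, define modules of row vectors
\[
 L_n=\{y\in R^d: yP^{-1}\text{ is regular at }\pi_0,\dots,\pi_{n-1}\}.
\]
The isomorphism class of $L_j/L_{j+1}$ depends only on the double coset $\GL_d(R)\,P\,\GL_d(R)$. If $P=X\Lambda_{e-1}G_{e-1}\cdots\Lambda_0G_0$ with $X$ and all $G_q$ in $\GL_d(R)$, then
\[
 L_n=R^d\,\Lambda_{n-1}G_{n-1}\cdots\Lambda_0G_0 .
\]
In that case $L_j/L_{j+1}\cong R^d/R^d\Lambda_j$ is generated by $d-1$ elements, because $r_{j,1}=0$. By Theorem \ref{thm:structure}(2), it is enough to find $P$ of flag type for which $L_j/L_{j+1}$ needs $d$ generators. (At the other indices $i'$, use the matrices $\prod_q\Lambda_{i'q}$.)

\textbf{Step 2: the flags are arbitrary.} Given $Z_0,\dots,Z_{e-1}\in\GL_d(E)$, let
\[
 L=\{y\in R^d: y\in E\llb t_q\rrb^d\Lambda_qZ_q\text{ for all }q\}.
\]
Then $QR^d\subset L$, and $R^d/L$ has no $p$-torsion. As $R$ is regular local of dimension two, $L$ is free of rank $d$ by the Auslander--Buchsbaum formula. Let $P$ be a matrix whose rows form a basis of $L$; its determinant divides $Q^d$. For large $n$, the rows of $p^n(Q/t_q^{h_q})\Lambda_qZ_q$ lie in $L$. Hence $E\llb t_q\rrb^dP=E\llb t_q\rrb^d\Lambda_qZ_q$ for all $q$, and $P$ is of flag type by Lemma \ref{lem:flag}.

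\textbf{Step 3: the choice of flags.} Take $Z_q=\Id$ for $q\ne0,j$. Take for $Z_0$ either $\Id$ or the permutation matrix exchanging $1$ and $d$. Then $L_j=g_1R\oplus\dots\oplus g_dR$, where each $g_x$ is a product of powers of $t_0,\dots,t_{j-1}$. The logarithmic derivative of $g_d/g_1$ at $\pi_j$ is
\[
 \gamma=\pm\frac{h_0}{\pi_j-\pi_0}+\sum_{0<q<j}\frac{h_q}{\pi_j-\pi_q},
\]
with the sign depending on $Z_0$. Since $p$ is odd and $0<h_0<p$, the two values differ by an element of valuation $-1$. Choose $Z_0$ so that $\gamma\notin\OO$. Finally, define $Z_j$ by
\[
 yZ_j^{-1}=\bigl(y_1,\dots,y_{d-1},\ g_1(\pi_j)y_d-g_d(\pi_j)y_1\bigr).
\]

The module $L_j/L_{j+1}$ is the image of $L_j$ in $\bigoplus_xR/t_j^{r_{j,x}}$ under $y\mapsto yZ_j^{-1}$. The coordinates $1<x<d$ contribute $d-2$ nonzero cyclic direct summands. The remaining summand is the ideal of $R/t_j^{h_j}$ generated by $\alpha=g_1(\pi_j)g_d$ and $\beta=g_d(\pi_j)g_1$. If this ideal were principal, then $\alpha$ or $\beta$ would generate it, by Nakayama's lemma. As $h_j\ge2$, one of the series
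\[
 (\alpha/\beta)^{\pm1}=1\pm\gamma t_j+\cdots
\]
would then be congruent modulo $t_j^2$ to an element of $R=\OO\llb t_j\rrb$. This contradicts $\gamma\notin\OO$. So $L_j/L_{j+1}$ needs $d$ generators.

Step 1 imposed no condition on the reductions of the $G_q$, so the last assertion of the theorem follows as well.
\end{proof}

\section{Crystalline liftings and Serre weight conjectures}\label{sec:lift}

In this section $e=2$. We apply Theorem \ref{thm:structure}(2) to one explicit matrix.

\subsection{Failure of the crystalline lifting theorem}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The weights satisfy (CRYS). Fix $i$, and put
\[
 r_x=r_{i,0,x},\qquad t=t_{i1},\qquad \delta=\pi_{i1}-\pi_{i0},\qquad \eta=\delta/(r_3-r_2).
\]
Then $t_{i0}=t+\delta$, and $\eta\in\omega_E\OO$ because $0<r_3-r_2<p$. Define
\[
 M=\begin{pmatrix}t&\eta&-\eta\\0&t+\eta&-\eta\\0&\eta&t-\eta\end{pmatrix},\qquad
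 P_i=\begin{pmatrix}M&0\\0&[t^3,\dots,t^{d-1}]\end{pmatrix}\Lambda_{i0},
\]
where the second block is absent if $d=3$.

We claim that $P_i$ is of flag type. Since $\det M=t^3$, its determinant is as required, and the condition at $\pi_{i0}$ is clear. Let $c_1,\dots,c_d$ be its columns, and put $c=\sum_{x=1}^3\delta^{-r_x}c_x$. For $x\le3$ the $x$-th entry of $c$ is
\[
 t(1+t/\delta)^{r_x}+\eta\bigl((1+t/\delta)^{r_2}-(1+t/\delta)^{r_3}\bigr)\equiv0\pmod{t^2},
\]
and the other entries vanish. So the columns $c_2,c_1,c,c_4,\dots,c_d$ are divisible in $E[t]^d$ by $1,t,t^2,t^3,\dots,t^{d-1}$ respectively. In view of the determinant, this is condition (ii) of Lemma \ref{lem:flag} at $\pi_{i1}$. The claim follows.

Theorem \ref{thm:structure}(2) now gives a lattice $\rho$ of weight $r$ with
\[
 \overline A_i=\overline P_i=[u^{r_{i,0,x}+s_x}]_{x=1}^d,\qquad (s_1,\dots,s_d)=(1,1,1,3,\dots,d-1).
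\]
Thus $\overline\rho|_{G_\infty}$ is a sum of characters. The irreducible constituents of $\overline\rho$ are tame, so they remain irreducible on $G_\infty$. Hence they are characters, and $\overline\rho$ is upper triangular.

Suppose that $\overline\rho$ has an upper triangular crystalline lift of weight $r$, possibly over a larger field. One of the characters of this lift has $\kappa_{0,1}$-labeled weight $0$. By (K2), the reduction of its Kisin module is given by units times $u^{n_i}$, where $0\le n_i\le p-2$ and $n_0=r_{0,0,y}$ for some $y$. By (K1), after inverting $u$ this module becomes isomorphic to the $x$-th summand above, for some $x$. So there are integers $m_i$ with
\[
 n_i-(r_{i,0,x}+s_x)=pm_{i-1}-m_i\qquad\text{for all }i.
\]
The left side has absolute value at most $p-2$. Choosing $i$ with $|m_{i-1}|$ maximal shows that all the $m_i$ vanish. Hence $r_{0,0,y}-r_{0,0,x}=s_x$ lies between $1$ and $d-1$. This is impossible, since distinct $\kappa_{0,0}$-labeled weights differ by at least $d$.
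\end{proof}

For instance, one can take $K=\mathbb Q_{11}(\sqrt{11})$ with weights $\{0,3,6\}$ and $\{0,1,2\}$. Then $\overline A=[u,u^4,u^7]$, and $\{1,4,7\}$ cannot be obtained by adding a permutation of $(0,1,2)$ to $(0,3,6)$.

\subsection{Consequences for the weight part of Serre's conjecture}
Theorem \ref{thm:lift} disproves \cite[Thm.~1.1.5]{Gao} for $d\ge3$, and with it the more general \cite[Thm.~4.1.3]{Gao}. The results of \cite{GLS15} for $d=2$ are unaffected. We neither prove nor disprove the global statement \cite[Thm.~4.2.3]{Gao}. For $d\ge3$, its proof uses upper triangular lifts at the ramified places above $p$, so it needs a different local input there.

\end{document}
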